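\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}

\begin{document}
\title[Optimal range for invariant operators]{Rearrangement invariant optimal range for translation and dilation invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Fourier multiplier or a maximal operator that commutes with translations and with one dilation, and whose $L^p$ norms satisfy a doubling condition, is bounded between exactly the same rearrangement invariant spaces as a Hardy type operator built from those norms. This gives its optimal range on every such space. We apply the result to the Littlewood--Paley square function and, after finding the exact growth of their $L^p$ norms, to lacunary maximal functions and singular Radon transforms.
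\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the optimal range, among rearrangement invariant (r.i.) spaces, of the operators on $\R^n$ that commute with all translations and with one dilation. We describe it by means of the Hardy type operators
\begin{equation}\label{hardy}
S_\omega f(t)=\frac1t\int_0^tf(r)\,\omega\Big(\log\frac tr\Big)\,dr,\qquad
S'_\omega f(t)=\int_t^\infty f(r)\,\omega\Big(\log\frac rt\Big)\,\frac{dr}r .
\end{equation}
For $\omega=1$ these are the Hardy operator $S$ and its adjoint $S'$.

The \emph{optimal range} for $T$ on $X$ is the smallest r.i.\ space into which $T$ maps $X$, and the \emph{optimal domain} for $T$ into $Y$ is the largest one that $T$ maps into $Y$. Soria and Tradacete \cite{ST} constructed the optimal range for a class of monotone operators on the half line. To use their construction for an operator $T$ of harmonic analysis one needs a \emph{reduction principle}, that is, a Hardy type operator which is bounded between the same r.i.\ spaces as $T$. Such principles are classical for the Hardy--Littlewood maximal function \cite[III.3]{BS} and the Hilbert transform \cite{Boyd}. Recent instances and applications can be found in \cite{EMMP,GKS,STZ}, and a related theorem for the Fourier transform in \cite{SaTi}.

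One half of a reduction principle is a general fact: by the work of Yano \cite{Yano}, Calder\'on \cite{Cal}, and Jawerth and Milman \cite{JM}, the $L^p$ bounds of $T$ imply that it is dominated by a Hardy type operator. The other half has been proved one operator at a time. The closest general result that we know is due to Tao \cite{Tao}: a translation invariant operator on a compact symmetric space which is bounded on $L^2$ and maps $L(\log L)^\alpha$ into $L^1$ has $L^p$ norms $O((p-1)^{-\alpha})$. This recovers the $L^p$ bounds from one particular pair of spaces.

We prove in Section~\ref{secmain} that the second half is also a general fact. Let $T$ be the Fourier multiplier with a nonconstant bounded symbol $m$, where $m(A^t\xi)=m(\xi)$ for one expanding matrix $A$. Suppose that $\|T\|_{L^{2p}\to L^{2p}}\lesssim\|T\|_{L^p\to L^p}$ for $p\ge2$. Theorem~\ref{main} states that, for all r.i.\ spaces $X$ and $Y$,
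$$
\|T\|_{X\to Y}\approx\|S_\omega+S_\omega'\|_{X\to Y},\qquad\text{where }\ \omega(p-2)\approx\frac{\|T\|_{L^p\to L^p}}{p}.
$$
No regularity of $m$ and no information on the kernel are required. The same holds, with $S_\omega$ alone, for invariant sublinear operators that are bounded on $L^\infty$, such as maximal functions. Thus the $L^p$ norms determine all optimal ranges and domains. With no assumption on the growth of the norms, we show that every nonlocal invariant operator is at least as large as the Hardy operator (Corollary~\ref{minimal}).

In Section~\ref{secappl} we turn to concrete operators. We prove that the $L^p$ norms of lacunary maximal functions and singular Radon transforms grow exactly like $(p-1)^{-1}$ as $p\to1$, and conclude that their optimal ranges are those of $S$ and $S+S'$. We have not found this sharp bound in the literature; interpolating the $L\log\log L$ estimates of \cite{STW} loses a logarithm. We also obtain the optimal range for the Littlewood--Paley square function. Section~\ref{secsharp} shows that every admissible weight $\omega$ occurs, and that the doubling condition cannot be replaced by polynomial growth.

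The main point of the proof is to build a single function on which $T$ is nearly extremal for all ratios of measures at once. Some of the ingredients are old. Filling an open set with small copies of a given set is a standard device in differentiation theory \cite{dG}, and random signs are used as in Stein's maximal principle \cite{Stein} and in \cite{Tao}. Placing independent structures at widely separated scales goes back to Bourgain \cite{Bou83}; it was used in \cite{GMS} to bound from below the $L^p$ norms of smooth homogeneous multipliers.

\section{Terminology}\label{secterm}

Our notation is that of \cite{BS}. An r.i.\ space is a rearrangement invariant Banach function space on $\R^+$, so it has the Fatou property, and $X'$ is the associate space of $X$. For a complex function $f$ on $\R^n$ we put $\|f\|_X=\|f^*\|_X$ and $f^{**}=Sf^*$, and $f\prec g$ means $f^{**}\le g^{**}$. We use that $X''=X$, that $f\prec g$ implies $\|f\|_X\le\|g\|_X$, and that $\|f(\cdot/a)\|_X\le a\|f\|_X$ for $a\ge1$. Simple functions vanish outside a set of finite measure. The constants in $\lesssim$ and $\approx$ may depend on the operators and weights under consideration, but not on spaces, functions, sets or exponents.

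\begin{definition}
We call $T:L^2(\R^n)\to L^2(\R^n)$ \emph{sublinear} if
$$
|T(f+g)|\le|Tf|+|Tg|,\qquad |T(cf)|=|c|\,|Tf|,\qquad \|Tf\|_2\le C\|f\|_2 .
$$
A sublinear operator is \emph{of class} $\I$ if it has the following two properties.
\begin{enumerate}[(i)]
\item There is a real matrix $A$, whose eigenvalues all have modulus greater than one, such that $T(f\circ\Phi)=(Tf)\circ\Phi$ for every map $\Phi(x)=A^kx+y$ with $k\in\Z$ and $y\in\R^n$.
\item $T$ is nonlocal: for some set $E$ of finite measure, $T\chi_E$ does not vanish a.e.\ outside $E$.
\end{enumerate}
\end{definition}

We write $\|T\|_{X\to Y}\in[0,\infty]$ for the supremum of $\|Tf\|_Y$ over the simple functions with $\|f\|_X\le1$. Since $f\mapsto|Tf|$ is continuous in $L^2$, the Fatou property gives the same bound on all of $X\cap L^2$ (see also Remark~\ref{extension}).

\begin{example}
The linear operators satisfying (i) are the Fourier multipliers with a bounded symbol such that $m(A^t\xi)=m(\xi)$. If one of them is local, it commutes with multiplication by characteristic functions. It is then a multiplication operator, and hence a multiple of the identity. So (ii) says that $m$ is not constant. The transpose of a multiplier is its conjugate by the reflection $x\mapsto-x$, and therefore
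\begin{equation}\label{duality}
\|T\|_{X\to Y}=\|T\|_{Y'\to X'}\qquad\text{if $T$ is linear and of class $\I$.}
\end{equation}
Nonlinear examples are the Hardy--Littlewood, strong and lacunary spherical maximal functions, the Littlewood--Paley square functions and the Carleson operator.
\end{example}

\begin{definition}
For a sublinear operator $T$, $q\ge2$ and $u\ge0$, let
\begin{align*}
N_T(q)&=\|T\|_{L^{q'}\to L^{q'}},\qquad \tfrac1q+\tfrac1{q'}=1,\\
\nu_T(u)&=\sup\Big\{\frac1{|E|}\int_F|T\chi_E|:\ 0<|E|<\infty,\ F\cap E=\emptyset,\ |F|\le e^u|E|\Big\}.
\end{align*}
An operator of class $\I$ is \emph{doubling} if there is $D\ge1$ such that $N_T(r)\le DN_T(q)$ whenever $2\le q\le r\le2q$. In this case we set
$$
\omega_T(u)=\sup_{2\le q\le u+2}\frac{2N_T(q)}{qN_T(2)}.
$$
\end{definition}

The function $\nu_T$ is increasing, and $\nu_T(0)>0$ if $T$ is nonlocal. If $T$ is linear and of class $\I$, then $N_T(q)=\|T\|_{L^q\to L^q}$ by \eqref{duality}, and this increases with $q$ by the Riesz--Thorin theorem.

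An increasing function $\omega:[0,\infty)\to[1,\infty)$ is \emph{admissible} if $\omega(2u+1)\lesssim\omega(u)$. The weights $\omega_T$ are admissible. We always write $\Omega(u)=\int_0^u\omega$, so that $\Omega(u+1)\approx(u+1)\omega(u)$. By Fubini's theorem, for $f\ge0$,
\begin{equation}\label{primitive}
\int_0^tS_\omega f=\int_0^tf(r)\,\Omega\Big(\log\frac tr\Big)\,dr .
\end{equation}
Keeping only $r<s/e$ we obtain, for $0<s\le t$,
\begin{equation}\label{onchi}
\int_0^tS_\omega\chi_{(0,s)}=\int_0^sS'_\omega\chi_{(0,t)}\ge\frac se\,\Omega\Big(1+\log\frac ts\Big).
\end{equation}
For $\omega(u)=(1+u)^{\alpha-1}$, $\alpha\ge1$, we abbreviate $S_\omega$ to $S_\alpha$. If $\alpha$ is an integer, $S_\alpha$ is comparable to the iterate $S^\alpha$ on decreasing functions.

A linear operator $H:L^1\cap L^\infty\to L^1+L^\infty$ on $\R^+$ is \emph{of class} $\mathcal H$ \cite{ST} if it preserves the nonnegative decreasing functions, $Hf\prec Hf^*$ for all $f$, and $\chi_{(0,t)}\prec H\chi_{(0,t)}$ for all $t>0$. By \cite[Theorem~3.2, Propositions~3.7 and~3.9]{ST}, such an operator has an optimal range on $X$ if and only if $H'\chi_{(0,t)}\in X'$ for all $t>0$. This range is the space $\mathfrak R[H,X]$ with norm
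\begin{equation}\label{range}
\|f\|_{\mathfrak R[H,X]}=\sup_{g\downarrow}\frac{\int_0^\infty f^*g}{\|H'g\|_{X'}},
\end{equation}
and its fundamental function is $t/\|H'\chi_{(0,t)}\|_{X'}$.

\begin{lemma}\label{classH}
If $\omega$ and $\tilde\omega$ are admissible, then $S_\omega$ and $S_\omega+S'_{\tilde\omega}$ are of class $\mathcal H$.
\end{lemma}

\begin{proof}
We have $S_\omega f(t)=\int_0^1f(tr)\,\omega(\log1/r)\,dr$. Since $\omega$ grows at most polynomially, $S_\omega$ is bounded on $L^2$. It preserves the decreasing functions and, as the kernel decreases in $r$, $|S_\omega f|\le S_\omega f^*$. The function $S'_{\tilde\omega}|f|$ is always decreasing, so
$$
\int_0^t(S'_{\tilde\omega}f)^*\le\int_0^\infty|f|\,S_{\tilde\omega}\chi_{(0,t)}\le\int_0^\infty f^*S_{\tilde\omega}\chi_{(0,t)}=\int_0^tS'_{\tilde\omega}f^* .
$$
Finally, $S_\omega\chi_{(0,t)}\ge\chi_{(0,t)}$.
\end{proof}

The next two lemmas are standard in extrapolation theory \cite{Cal,JM}, and use no invariance.

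\begin{lemma}\label{calderon}
Let $T$ be sublinear, $t>0$ and $k\ge0$. Suppose that $\int_F|T\chi_E|\le\int_0^{|E|}k$ whenever $|E|<\infty$ and $|F|=t$. Then $\int_0^t(Tf)^*\le4\int_0^\infty f^*k$ for every simple function $f$.
\end{lemma}

\begin{proof}
If $f\ge0$, write $f=\sum_ia_i\chi_{E_i}$ with $a_i>0$ and nested sets $E_i$. Then $f^*=\sum_ia_i\chi_{(0,|E_i|)}$, and $\int_F|Tf|\le\sum_ia_i\int_0^{|E_i|}k=\int_0^\infty f^*k$. In general, split $f$ into four nonnegative parts.
\end{proof}

\begin{lemma}\label{Nnu}
Let $T$ be sublinear. Then $\nu_T(u)\le e^{u/q}N_T(q)$ for $u\ge0$ and $q\ge2$. There is an absolute constant $C_0$ such that
$$
N_T(q)\le C_0\Big(N_T(2)+\int_0^\infty\nu_T(qu)e^{-u}\,du\Big),\qquad q\ge3.
$$
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. For the second, let $p=q'$ and
$$
k(r)=N_T(2)+\nu_T(\log1/r)\quad(r\le1),\qquad k(r)=N_T(2)\,r^{-1/2}\quad(r>1).
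$$
Let $|E|=s$ and $|F|=t$. If $s\le t$, we treat $F\cap E$ and $F\setminus E$ separately and get $\int_F|T\chi_E|\le s\,k(s/t)$. If $s>t$, then $\int_F|T\chi_E|\le N_T(2)\sqrt{st}=s\,k(s/t)$. Since $k$ is decreasing, both bounds are at most $\int_0^sk(r/t)\,dr$. Lemma~\ref{calderon} gives $(Tf)^{**}(t)\le4\int_0^\infty f^*(tr)k(r)\,dr$, and by Minkowski's inequality
$$
\frac{\|(Tf)^{**}\|_p}{4\|f\|_p}\le\int_0^\infty k(r)r^{-1/p}\,dr\le(q+6)N_T(2)+q\int_0^\infty\nu_T(qu)e^{-u}\,du .
$$
We finish with the reverse Hardy inequality $\|g^{**}\|_p^p\ge q\|g\|_p^p$ \cite{Ren}, which follows by integrating $(\int_0^tg^*)^p\ge p\int_0^tg^*(r)^pr^{p-1}\,dr$ against $t^{-p}\,dt$. It gives $\|Tf\|_p\le(2/q)\|(Tf)^{**}\|_p$.
\end{proof}

\section{Rearrangement invariant optimal range for operators of class $\I$}\label{secmain}

In this section $T$ is of class $\I$, with matrix $A$. By a \emph{copy} of a set we mean its image under a map $\Phi(x)=A^kx+y$. We first construct sets on which $T$ is nearly extremal for several values of $u$ simultaneously.

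\begin{lemma}\label{packing}
Let $K$ be a finite union of closed cubes, $U$ an open set of finite measure, and $\eta>0$. There are pairwise disjoint copies $K_j\subset U$ of $K$, of diameter less than $\eta$, that cover almost all of $U$.
\end{lemma}

\begin{proof}
Let $Q$ be an open cube containing $K$. Since $A^{-k}\to0$, the tiles in a lattice tiling by translates of $A^{-k}Q$ have diameter less than $\eta$ for large $k$, and the finitely many tiles contained in $U$ cover at least half of $U$. Remove from each of them the corresponding copy of $K$. What is left of $U$ is open and has measure at most $(1-|K|/(2|Q|))|U|$. Now repeat.
\end{proof}

The next lemma concentrates the mass of $\chi_U$ on a smaller set. This gains the amount measured by $\nu_T$ and does not spoil any lower bound obtained before.

\begin{lemma}\label{step}
Let $u\ge0$, $\rho=2+e^u$, $b\ge0$ and $\eta>0$. Let $U$ be a nonempty open set of finite measure and $J$ a continuous seminorm on $L^2(\R^n)$. There is an open set $V\subset U$ with $|V|=|U|/\rho$ such that
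$$
J(\rho\chi_V)+b\int_{U\setminus V}|T(\rho\chi_V)|\ge J(\chi_U)+\frac b4\,\nu_T(u)\,|U|-\eta .
$$
\end{lemma}

\begin{proof}
Choose disjoint sets $E$ and $F$ with $|F|<e^u|E|$ and $\int_F|T\chi_E|>\frac12\nu_T(u)|E|$. Both inequalities are stable under small perturbations in measure, so we may assume that $E$ and $F$ are finite unions of closed cubes and that they do not overlap. Adding a cube to $F$, we arrange that $|F|=e^u|E|$.

Let $E^+=E$ and $E^-=E+y$. As $|y|\to\infty$, we have $\int_F|T\chi_{E^-}|=\int_{F-y}|T\chi_E|\to0$. Hence we can fix $y$ so that $E^-$ does not meet $E\cup F$ and the function $h=\chi_{E^+}-\chi_{E^-}$ satisfies $\int_F|Th|\ge\frac12\nu_T(u)|E|$. The set $K=E^+\cup E^-\cup F$ has measure $\rho|E|$.

Let $K_j=\Phi_j(K)$ be given by Lemma~\ref{packing}. Let $E_j^\pm$ be the interior of $\Phi_j(E^\pm)$, and put $F_j=\Phi_j(F)$ and $h_j=h\circ\Phi_j^{-1}$. By invariance,
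\begin{equation}\label{copies}
\int_{F_j}|Th_j|\ge\frac{\nu_T(u)}{2\rho}\,|K_j| .
\end{equation}
The function $v=\frac\rho2\sum_j\chi_{E_j^+\cup E_j^-}$ satisfies $0\le v\le\frac\rho2\chi_U$ and has average one on each $K_j$. Testing on continuous functions with compact support, we see that $v\to\chi_U$ weakly in $L^2$ as the bound on the diameters of the $K_j$ tends to zero. A continuous seminorm is weakly lower semicontinuous, so we can fix the packing in such a way that $J(v)\ge J(\chi_U)-\eta$.

For independent random signs $\varepsilon=(\varepsilon_j)$, let $V_\varepsilon=\bigcup_jE_j^{\varepsilon_j}$ and $f_\varepsilon=\rho\chi_{V_\varepsilon}$. The set $V_\varepsilon$ is open and has measure $|U|/\rho$, and $\varepsilon\mapsto f_\varepsilon$ is continuous into $L^2$. Since $f_\varepsilon+f_{-\varepsilon}=2v$, we have $\E J(f_\varepsilon)\ge J(v)$. If $\varepsilon'$ is obtained from $\varepsilon$ by changing the $j$th sign, then $f_\varepsilon-f_{\varepsilon'}=\pm\rho h_j$ a.e., so $|Tf_\varepsilon|+|Tf_{\varepsilon'}|\ge\rho|Th_j|$. By \eqref{copies},
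$$
\E\int_{F_j}|Tf_\varepsilon|\ge\frac14\,\nu_T(u)\,|K_j| .
$$
The sets $F_j$ are disjoint and, up to null sets, contained in $U\setminus V_\varepsilon$. Summing in $j$, we find that the desired inequality holds for $V=V_\varepsilon$ on average, and hence for some $\varepsilon$.
\end{proof}

\begin{proposition}\label{tower}
Let $s>0$, $u_0,\dots,u_m\ge1$ and $b_0,\dots,b_m\ge0$. There are bounded open sets $E=U_{-1}\subset U_0\subset\dots\subset U_m$ such that $|E|=s$, $|U_i|\le s\,e^{2(u_0+\dots+u_i)}$ and
$$
\sum_{i=0}^mb_i\int_{U_i\setminus U_{i-1}}|T\chi_E|\ge\frac s5\sum_{i=0}^mb_i\,\nu_T(u_i).
$$
\end{proposition}

\begin{proof}
We may assume that some $b_i$ is positive. Let $\rho_i=2+e^{u_i}\le e^{2u_i}$, and let $U_m$ be a ball of measure $s\rho_0\cdots\rho_m$. Suppose that $U_m,\dots,U_i$ have been chosen, and put
$$
f_i=\frac s{|U_i|}\chi_{U_i},\qquad J_i(f)=\sum_{i<j\le m}b_j\int_{U_j\setminus U_{j-1}}|Tf| .
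$$
Then $J_i$ is a continuous seminorm on $L^2$. Apply Lemma~\ref{step} to $u_i$, $b_i$, $U_i$ and $J_i$, and let $U_{i-1}$ be the resulting set. We get $|U_{i-1}|=|U_i|/\rho_i$ and
$$
J_{i-1}(f_{i-1})\ge J_i(f_i)+\frac s4\,b_i\nu_T(u_i)-\eta,
$$
with $\eta$ as small as we wish. Since $J_m=0$ and $f_{-1}=\chi_E$, it only remains to add these inequalities.
\end{proof}

\begin{corollary}\label{superadd}
If $1\le u\le v$, then $\nu_T(u)/u\le20\,\nu_T(v)/v$. In particular, $\nu_T(u)\gtrsim1+u$ for $u\ge0$, and $N_T(q)\gtrsim q$ for $q\ge2$.
\end{corollary}

\begin{proof}
If $v<2u$, use that $\nu_T$ is increasing. Otherwise let $m+1=\lfloor v/(2u)\rfloor\ge v/(4u)$, and apply Proposition~\ref{tower} with $u_i=u$ and $b_i=1$. The set $F=U_m\setminus E$ has measure at most $e^v|E|$, so $\nu_T(v)\ge(m+1)\nu_T(u)/5$. The last two claims foll from $\nu_T(0)>0$ and Lemma~\ref{Nnu}.
\end{proof}

We now pass from one set to an arbitrary function. Different levels of the function will be placed in different regions, and they have to share the room available in the target space. The admissibility of $\omega$ makes this possible at a bounded cost.

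\begin{theorem}\label{lower}
Let $T$ be of class $\I$, and let $\omega$ be an admissible weight with $\nu_T(u)\gtrsim\Omega(u+1)$ for $u\ge0$. Then, for all r.i.\ spaces $X$ and $Y$,
$$
\|S_\omega\|_{X\to Y}\lesssim\|T\|_{X\to Y}.
$$
\end{theorem}

\begin{proof}
It suffices to estimate $\int_0^\infty g\,S_\omega f$ for nonnegative decreasing functions with $\|f\|_X\le1$ and $\|g\|_{Y'}\le1$. By monotone convergence we may assume that $g$ has bounded support. For $l\in\Z$ let $b_l=g(e^{l-1})-g(e^l)\ge0$, so that
\begin{equation}\label{layers}
g(t)\le\sum_lb_l\chi_{(0,e^l)}(t)\le g(t/e).
\end{equation}
By \eqref{primitive},
$$
\int_0^\infty g\,S_\omega f\le\sum_lb_l\sum_{k<l}f(e^k)\,e^{k+1}\,\Omega(l-k).
$$
As $\omega$ is admissible, $\Omega(d)\lesssim\Omega(1+d/16)\lesssim\nu_T(d/16)$ for $d\ge1$. It is therefore enough to prove that
\begin{equation}\label{sigma}
\Sigma:=\sum_{k<l}b_l\,f(e^k)\,e^k\,\nu_T\Big(\frac{l-k}{16}\Big)\le5e^6\,\|T\|_{X\to Y},
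\end{equation}
where, from now on, $k$ and $l$ run over a fixed finite set of integers.

Let $u_i=2^i$. For $d\ge1$ let $i(d)$ be the least $i\ge0$ with $u_i\ge d/16$. Then $u_{i(d)}\le1+d/8$, and hence $2(u_0+\dots+u_{i(d)})\le4+d/2$. For each $k$ we apply Proposition~\ref{tower} with $s=e^{k-1}$, taking as the $i$th coefficient the sum of those $b_l$ for which $l>k$ and $i(l-k)=i$. Denote the resulting sets by $E^k$ and $U_i^k$, and put $F_{k,l}=U^k_{i(l-k)}$. Then $|E^k|=e^{k-1}$, $|F_{k,l}|\le e^{3+(k+l)/2}$, and
\begin{equation}\label{level}
\sum_{l>k}b_l\int_{F_{k,l}}|T\chi_{E^k}|\ge\frac{e^{k-1}}5\sum_{l>k}b_l\,\nu_T\Big(\frac{l-k}{16}\Big).
\end{equation}
By translation invariance we may assume that the sets belonging to different $k$ lie in disjoint balls. The union $F_l=\bigcup_{k<l}F_{k,l}$ is then disjoint, and
$$
|F_l|\le e^{l+3}\sum_{d\ge1}e^{-d/2}\le e^{l+4}.
$$

For independent random signs let $h_\varepsilon=\sum_k\varepsilon_kf(e^k)\chi_{E^k}$. The set where $|h_\varepsilon|>f(t)$ is contained in the union of the $E^k$ with $e^k<t$, which has measure less than $t$. Thus $h_\varepsilon^*\le f$ and $\|h_\varepsilon\|_X\le1$. Changing one sign, as in Lemma~\ref{step}, we see that $\E|Th_\varepsilon|\ge f(e^k)|T\chi_{E^k}|$ a.e., for every $k$. We use this on $F_{k,l}$, and deduce from \eqref{level} that
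$$
\E\sum_lb_l\int_{F_l}|Th_\varepsilon|\ge\frac{\Sigma}{5e}.
$$
On the other hand, by \eqref{layers}, for every $\varepsilon$,
$$
\sum_lb_l\int_{F_l}|Th_\varepsilon|\le\int_0^\infty(Th_\varepsilon)^*(t)\,g(t/e^5)\,dt\le e^5\|Th_\varepsilon\|_Y\le e^5\|T\|_{X\to Y}.
$$
This proves \eqref{sigma}.
\end{proof}

Our first consequence needs no hypothesis on the norms. It extends the necessity part of the theorems of Lorentz--Shimogaki and Boyd \cite[III.5]{BS} to the whole class $\I$.

\begin{corollary}\label{minimal}
If $T$ is of class $\I$, then $\|S\|_{X\to Y}\lesssim\|T\|_{X\to Y}$. If $T$ is also linear, then $\|S+S'\|_{X\to Y}\lesssim\|T\|_{X\to Y}$.
\end{corollary}

\begin{proof}
By Corollary~\ref{superadd}, Theorem~\ref{lower} applies with $\omega=1$. In the linear case, apply it also to the pair $(Y',X')$ and use \eqref{duality}.
\end{proof}

For doubling operators, the function $\nu_T$ can be read off from the $L^p$ norms.

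\begin{lemma}\label{equiv}
If $T$ is doubling, then $\nu_T(u)\approx N_T(u+2)\approx(u+1)\,\omega_T(u)$ for $u\ge0$.
\end{lemma}

\begin{proof}
Lemma~\ref{Nnu} gives $\nu_T(u)\le eN_T(u+2)$. With $\beta=\log_2D$, it also gives
$$
\nu_T(qu)\le eN_T(qu)\le eDu^\beta N_T(q),\qquad u\ge1,\ q\ge2.
$$
Hence there is $R\ge1$ such that $C_0\int_R^\infty\nu_T(qu)e^{-u}\,du\le N_T(q)/2$ for all $q\ge2$. The second part of Lemma~\ref{Nnu} now yields, for $q\ge3$,
$$
N_T(q)\le2C_0\big(N_T(2)+\nu_T(Rq)\big)\lesssim\nu_T(Rq).
$$
For $u\ge3R$ it follows that $N_T(u+2)\lesssim N_T(u/R)\lesssim\nu_T(u)$. For $u\le3R$ we have $N_T(u+2)\lesssim1\lesssim\nu_T(u)$. This proves the first equivalence. By Corollary~\ref{superadd}, $\nu_T(v)/(v+2)\lesssim\nu_T(u)/(u+2)$ whenever $0\le v\le u$. Thus $\omega_T(u)\approx\nu_T(u)/(u+2)$, which is the second one.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a doubling operator of class $\I$, and let $\omega=\omega_T$. Then $\|S_\omega\|_{X\to Y}\lesssim\|T\|_{X\to Y}$ for all r.i.\ spaces $X$ and $Y$. Suppose in addition that one of the following holds:
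\begin{enumerate}[(i)]
\item $T$ is bounded on $L^\infty$, in which case we put $H_T=S_\omega$;
\item $T$ is linear, in which case we put $H_T=S_\omega+S'_\omega$.
\end{enumerate}
Then, with constants independent of $X$ and $Y$,
$$
\|T\|_{X\to Y}\approx\|H_T\|_{X\to Y}.
$$
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{equiv} and Theorem~\ref{lower}. In case (ii) we also apply it to $(Y',X')$, and \eqref{duality} gives $\|S'_\omega\|_{X\to Y}\lesssim\|T\|_{X\to Y}$. Thus $\|H_T\|_{X\to Y}\lesssim\|T\|_{X\to Y}$ in both cases.

For the converse, let $|E|=s$ and $|F|=t$, and put $q=2+|\log(t/s)|$. If $s\le t$, then H\"older's inequality, Lemma~\ref{equiv} and \eqref{onchi} give
$$
\int_F|T\chi_E|\le eN_T(q)\,s\lesssim s\,\Omega\Big(1+\log\frac ts\Big)\lesssim\int_0^tS_\omega\chi_{(0,s)} .
$$
Let now $s>t$. In case (i) we have $\int_F|T\chi_E|\lesssim t\lesssim\int_0^tS_\omega\chi_{(0,s)}$. In case (ii) we use the bound on $L^q$ and get
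$$
\int_F|T\chi_E|\le eN_T(q)\,t\lesssim t\,\Omega\Big(1+\log\frac st\Big)\lesssim\int_0^tS'_\omega\chi_{(0,s)} .
$$
So Lemma~\ref{calderon} applies with $k=CH_T'\chi_{(0,t)}$, where $C$ does not depend on $t$. It gives $Tf\prec4C\,H_Tf^*$ for all simple $f$, and hence $\|T\|_{X\to Y}\le4C\|H_T\|_{X\to Y}$.
\end{proof}

\begin{corollary}\label{optimal}
Let $T$ be as in {\rm(i)} or {\rm(ii)} of Theorem~\ref{main}, and let $H=H_T$.
\begin{enumerate}[(a)]
\item The optimal range for $T$ on $X$ exists if and only if $H'\chi_{(0,1)}\in X'$. It is then the space $\mathfrak R[H,X]$ of \eqref{range}.
\item The optimal domain for $T$ into $Y$ exists if and only if $H\chi_{(0,1)}\in Y$. It is then the space with norm $\|Hf^*\|_Y$.
\item If $W$ is any sublinear operator with $\|W\|_{L^p\to L^p}\lesssim\|T\|_{L^p\to L^p}$ for $1<p\le\infty$, then $\|W\|_{X\to Y}\lesssim\|T\|_{X\to Y}$ for all r.i.\ spaces $X$ and $Y$.
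\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to prove (a) and (b) for $H$, which is of class $\mathcal H$ and commutes with dilations. Part (a) is then the result of \cite{ST} recalled in Section~\ref{secterm}.

For (b) we argue as in \cite[Theorem~5.1]{ST}. The condition is clearly necessary. Since $H'\chi_{(0,t)}$ is decreasing, Hardy's lemma gives $H(f+g)^*\prec Hf^*+Hg^*$. Together with $f^*\le Hf^*$ and $H\chi_{(0,1)}\in Y$, this shows that $\|Hf^*\|_Y$ is the norm of an r.i.\ space. As $Hf\prec Hf^*$, this space is mapped into $Y$, and it contains every other r.i.\ space with this property.

Part (c) holds because the estimate $Tf\prec4C\,H_Tf^*$ used only the $L^p$ bounds of $T$.
\end{proof}

\begin{remark}\label{extension}
Nothing is lost by measuring $T$ on $X\cap L^2$. For the usual maximal operators, the bounds pass to all of $X$ by monotone convergence. In case (ii), every $X$ as in (a) is contained in the Lorentz space with norm $\int_0^\infty f^*H'\chi_{(0,1)}$. Simple functions are dense in that space, because the weight is not integrable. So $T$ extends continuously from it into $L^1+L^\infty$, and by the Fatou property the extension satisfies the same bounds on $X$.
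\end{remark}

\section{Optimal range for some classical operators}\label{secappl}

\subsection{Lacunary maximal functions and singular Radon transforms}

In this subsection $A$ is diagonal, with entries $2^{a_1},\dots,2^{a_n}$, where the $a_i$ are positive integers. We say that a finite measure $\sigma$ with compact support has \emph{Fourier decay} if $|\widehat\sigma(\xi)|\lesssim|\xi|^{-\epsilon}$ for some $\epsilon\in(0,1/4]$, and we write $\sigma_k$ for its image under $A^k$. For such measures we consider
$$
M_\mu f=\sup_{k\in\Z}\mu_k*|f|\quad(\mu\ge0,\ \mu\ne0),\qquad T_\sigma f=\sum_{k\in\Z}\sigma_k*f\quad(\widehat\sigma(0)=0).
$$
These operators are bounded on $L^p$ for $1<p<\infty$ \cite{DR}. In the model cases of Example~\ref{models}, the weak type $L\log\log L$ estimates of Seeger, Tao and Wright \cite{STW} give $N(q)\lesssim q\log q$ by interpolation; see \cite{CK} for an improvement in the case of spheres. To apply Theorem~\ref{main} we need the exact order.

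Let $\mathcal D_l$ be the family of boxes $A^l(z+[0,1)^n)$, $z\in\Z^n$. Let $P_l$ be the operator of averaging over these boxes, and $\Delta_l=P_{l-1}-P_l$. The $\Delta_l$ are mutually orthogonal projections on $L^2$, and their sum is the identity. The following almost orthogonality estimate is of the type used in \cite{DR}.

\begin{lemma}\label{orth}
Let $\sigma$ have Fourier decay, $\widehat\sigma(0)=0$ and $\delta=\epsilon/2$. Then $\sum_k|\widehat{\sigma_k}|$ is bounded. Moreover, if $d\in\Z$, $|c_k|\le1$ and $v_l=\Delta_lv_l$ for all $l$, then
$$
\Big\|\sum_kc_k\,\sigma_k*v_{k-d}\Big\|_2\lesssim2^{-\delta|d|}\Big(\sum_l\|v_l\|_2^2\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|\Delta_0\psi\|_2\lesssim\|\nabla\psi\|_2$. A function $v$ that is constant on the boxes of $\mathcal D_{-1}$ satisfies $\int|\widehat v|^2|\xi|^{1/2}\lesssim\|v\|_2^2$. Indeed, $\widehat v$ is the product of a periodic function and the Fourier transform of a box, which is $O(\prod_i(1+|\xi_i|)^{-1})$. By duality, $\|\Delta_0\psi\|_2^2\lesssim\int|\widehat\psi|^2|\xi|^{-1/2}$. Splitting $\psi$ into low and high frequencies and rescaling, we obtain
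$$
\|\Delta_l\psi\|_2^2\lesssim\int|\widehat\psi(\xi)|^2w(A^l\xi)\,d\xi,\qquad w(\xi)=\min(|\xi|^2,|\xi|^{-1/2}).
$$
Given $\xi\neq0$, choose $k_0$ with $|A^{k_0}\xi|\le1<|A^{k_0+1}\xi|$. Since $|A\zeta|\ge2|\zeta|$ and $|\widehat\sigma(\zeta)|\lesssim\min(|\zeta|,|\zeta|^{-\epsilon})$, we have
$$
|\widehat\sigma(A^k\xi)|\lesssim2^{-\epsilon|k-k_0|},\qquad w(A^l\xi)\lesssim2^{-2\epsilon|l-k_0|}.
$$
This proves the first claim, and shows that $\sum_kw(A^{k-d}\xi)|\widehat\sigma(A^k\xi)|^2\lesssim2^{-\epsilon|d|}$. If $\sigma_k^\dagger$ is the measure with Fourier transform $\overline{\widehat{\sigma_k}}$, it follows that
$$
\sum_k\|\Delta_{k-d}(\sigma_k^\dagger*\psi)\|_2^2\lesssim2^{-2\delta|d|}\|\psi\|_2^2 .
$$
The second claim is the dual of this inequality.
\end{proof}

\begin{theorem}\label{growth}
If $\mu$ and $\sigma$ are as above, then $N_{M_\mu}(q)\lesssim q$ and $N_{T_\sigma}(q)\lesssim q$ for $q\ge2$.
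\end{theorem}

\begin{proof}
Let $Tf=\sum_kc_k\,\sigma_k*f$, where $|c_k|\le1$ and only finitely many $c_k$ are nonzero. These operators are uniformly bounded on $L^2$ by Lemma~\ref{orth}. We will prove that, uniformly in $(c_k)$,
\begin{equation}\label{goal}
\int_F|T\chi_E|\lesssim(1+u)|E|\qquad\text{if }|F|\le e^u|E|,\ u\ge0 .
\end{equation}
Lemma~\ref{Nnu} then gives $N_T(q)\lesssim q$ for $q\ge3$, and interpolation covers $2\le q\le3$. The bound for $T_\sigma$ follows by passing to the limit in $L^2$. For $M_\mu$, let $\lambda$ be Lebesgue measure on $[0,1]^n$ and $\sigma=\mu-\|\mu\|\lambda$. For $f\ge0$,
$$
M_\mu f\le\|\mu\|\,M_\lambda f+\Big(\sum_k|\sigma_k*f|^2\Big)^{1/2}.
$$
The operator $M_\lambda$ is of weak type $(1,1)$ and bounded on $L^\infty$, so its norm on $L^{q'}$ is $O(q)$. The square function has the same bound, by Khintchine's inequality.

To prove \eqref{goal}, put $f=\chi_E$, $\theta=e^{-u}$ and
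$$
m_l=\max\Big(\theta,\ \sup_{i\ge l}P_if\Big).
$$
Then $\theta\le m_l\le1$, the function $m_l$ is constant on the boxes of $\mathcal D_l$, and it decreases with $l$. For $l\le k$ let
$$
G_{k,l}=\{x:\ m_i(x)\le2^{\delta(k-i)}m_k(x)\text{ for all }l\le i\le k\},
$$
and let $G_{k,l}=\R^n$ for $l>k$. This set is a union of boxes of $\mathcal D_l$. We use a different decomposition of $f$ at each scale $k$:
$$
f=g_k+h_k,\qquad g_k=\sum_l\chi_{G_{k,l}}\Delta_lf .
$$

We begin with the functions $h_k$. Let $B_k$ be the set where $m_i>2^{\delta(k-i)}m_k$ for some $i<k$. Outside $B_k$ we have $h_k=0$. The points of $B_k$ at which the largest such index equals $i$ form a union of boxes of $\mathcal D_i$, and there $h_k=f-P_if$. Hence $\|h_k\|_1\le2|E\cap B_k|$.

We claim that a point $x$ belongs to at most $u/(\delta\log2)$ of the sets $B_k$. Given finitely many $k$ with $x\in B_k$, take the largest one and a corresponding index $i$. The interval $(i,k]$ contains $k-i<\delta^{-1}\log_2(m_i(x)/m_k(x))$ integers. Discard them and repeat with the remaining indices. The intervals obtained in this way are disjoint, and the total variation of $l\mapsto\log_2m_l(x)$ is at most $u/\log2$. This proves the claim, and therefore
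\begin{equation}\label{bad}
\sum_k\|\sigma_k*h_k\|_1\lesssim\sum_k|E\cap B_k|\lesssim u|E| .
\end{equation}

We turn to the functions $g_k$. For $d\in\Z$ and integers $0\le j\le u/\log2$, let
$$
v_l^{d,j}=\chi_{G_{l+d,l}}\,\chi_{\{2^j\theta\le m_{\max(l,l+d)}<2^{j+1}\theta\}}\,\Delta_lf,\qquad
w_{d,j}=\sum_kc_k\,\sigma_k*v_{k-d}^{d,j} .
$$
Then $\sum_kc_k\,\sigma_k*g_k=\sum_{d,j}w_{d,j}$. The two cutoffs are constant on the boxes of $\mathcal D_l$, so $v_l^{d,j}=\Delta_lv_l^{d,j}$. Where they do not vanish, $m_l\le\tau:=2^{\delta|d|+j+1}\theta$. The function $\sum_l\chi_{\{m_l\le\tau\}}\Delta_lf$ is the good part in the Calder\'on--Zygmund decomposition of $f$ at height $\tau$. It takes values in $[0,\tau\det A]$ and has integral $|E|$. By orthogonality $\sum_l\|v_l^{d,j}\|_2^2\lesssim\tau|E|$, and Lemma~\ref{orth} gives
\begin{equation}\label{good}
\|w_{d,j}\|_2\lesssim2^{-\delta|d|/2}\big(2^j\theta|E|\big)^{1/2}.
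\end{equation}

If $j\ge1$, each point at which $v_{k-d}^{d,j}\neq0$ lies in a maximal box $Q$ with $|E\cap Q|\ge2^j\theta|Q|$, and $Q\in\mathcal D_i$ for some $i\ge k$. Since $\sigma$ has compact support, $w_{d,j}$ vanishes outside the union of fixed dilates of these maximal boxes. This union has measure $O(|E|/(2^j\theta))$. If $j=0$, we use instead that $|F|\le|E|/\theta$. In both cases \eqref{good} and the Cauchy--Schwarz inequality give
$$
\int_F|w_{d,j}|\lesssim2^{-\delta|d|/2}|E| .
$$
Summing in $d$ and $j$, and adding \eqref{bad}, we obtain \eqref{goal}.
\end{proof}

\begin{corollary}\label{radon}
Let $\mu$ and $\sigma$ be as above, and suppose that $T_\sigma$ is not a multiple of the identity. Then $N_{M_\mu}(q)\approx N_{T_\sigma}(q)\approx q$ and, for all r.i.\ spaces $X$ and $Y$,
$$
\|M_\mu\|_{X\to Y}\approx\|S\|_{X\to Y},\qquad\|T_\sigma\|_{X\to Y}\approx\|S+S'\|_{X\to Y}.
$$
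The optimal ranges on $X$, when they exist, are $\mathfrak R[S,X]$ and $\mathfrak R[S+S',X]$.
\end{corollary}

\begin{proof}
Both operators are of class $\I$; note that $\mu$ is not concentrated at the origin. By Theorem~\ref{growth} and Corollary~\ref{superadd}, they are doubling and their weights are bounded. Apply Theorem~\ref{main} and Corollary~\ref{optimal}.
\end{proof}

\begin{example}\label{models}
Corollary~\ref{radon} applies to the lacunary spherical maximal function in $\R^n$, $n\ge2$, with $A=2I$. If $\gamma(t)=(t,t^2,\dots,t^n)$ and $A$ has entries $2,4,\dots,2^n$, then by van der Corput's lemma it also applies to
$$
\sup_{k\in\Z}2^{-k}\int_0^{2^k}|f(x-\gamma(t))|\,dt\qquad\text{and}\qquad\mathrm{p.v.}\int_\R f(x-\gamma(t))\,\frac{dt}t .
$$
In particular, these operators map $L\log L$ locally into $L^1$, and no larger r.i.\ space has this property. The optimal ranges for $S$ on Lorentz and Marcinkiewicz spaces computed in \cite[Section~4]{ST} are also the optimal ranges for the two maximal functions.
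\end{example}

\subsection{Product operators and square functions}

Other weights also appear among the classical operators.

\begin{example}
The strong maximal function in $\R^n$ and the $n$-fold product of Hilbert transforms satisfy $N(q)\approx q^n$, by iteration and by testing on tensor products. By Theorem~\ref{main}, they are bounded between the same r.i.\ spaces as $S_n$ and $S_n+S_n'$, respectively.
\end{example}

For an interval $I\subset\R$, let $\Pi_I$ be the multiplier with symbol $\chi_I$. The Littlewood--Paley square function is $Gf=(\sum_I|\Pi_If|^2)^{1/2}$, where $I$ runs over the intervals $\pm[2^k,2^{k+1})$, $k\in\Z$. Bourgain \cite{Bou89} proved that
\begin{equation}\label{bourgain}
\|G\|_{L^p\to L^p}\approx(p-1)^{-3/2}\quad(1<p\le2),\qquad\|G\|_{L^p\to L^p}\approx p\quad(p\ge2);
\end{equation}
see \cite{Ler} for the statement on the line. The operator $G$ is neither linear nor bounded on $L^\infty$, but a short additional argument deals with it.

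\begin{proposition}
For all r.i.\ spaces $X$ and $Y$, we have $\|G\|_{X\to Y}\approx\|S_{3/2}+S'\|_{X\to Y}$. Hence the optimal range for $G$ on $X$, when it exists, is $\mathfrak R[S_{3/2}+S',X]$.
\end{proposition}

\begin{proof}
The operator $G$ is of class $\I$, with $A=2$. By \eqref{bourgain}, it is doubling and $\omega_G(u)\approx(1+u)^{1/2}$. So $\|S_{3/2}\|_{X\to Y}\lesssim\|G\|_{X\to Y}$, by the first claim of Theorem~\ref{main}.

If $f_k$ is obtained from $f$ by shifting its Fourier transform by $2^k$, then $|f_k|=|f|$ and $Gf_k\ge|\Pi_{[0,2^k)}f|$. Letting $k\to\infty$ and using the Fatou property, we get $\|\Pi_{[0,\infty)}\|_{X\to Y}\le\|G\|_{X\to Y}$. Corollary~\ref{minimal}, applied to $\Pi_{[0,\infty)}$, gives $\|S'\|_{X\to Y}\lesssim\|G\|_{X\to Y}$.

Conversely, the second half of the proof of Theorem~\ref{main}, with the bounds \eqref{bourgain}, gives $Gf\prec C(S_{3/2}+S')f^*$. The last claim follows from Lemma~\ref{classH}.
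\end{proof}

\section{Optimal range vs.\ $L^p$ norms}\label{secsharp}

We finish by examining the sharpness of Theorem~\ref{main}. For $\rho\ge1$ and $x\in\R$, let
$$
\mathcal M_\rho f(x)=\sup\Big\{\frac1{|I|}\int_B|f|:\ I\text{ an open interval},\ x\in I,\ B\subset I,\ |B|\le|I|/\rho\Big\}.
$$
This operator is of class $\I$, and $\mathcal M_1$ is the Hardy--Littlewood maximal function. We have
\begin{equation}\label{Mrho}
\mathcal M_\rho f\le\min\big(\mathcal M_1f,\ \|f\|_\infty/\rho\big),\qquad\mathcal M_\rho\chi_{(0,s)}(x)\ge s/x\quad(x\ge\rho s).
\end{equation}
The first estimate and the weak type $(1,1)$ of $\mathcal M_1$ show that $\lambda|\{\mathcal M_\rho f>\lambda\}|\le4\int_{\{|f|>\lambda\rho/2\}}|f|$. Integrating in $\lambda$, and using the second estimate for the lower bound, we get, uniformly in $\rho$,
\begin{equation}\label{Mnorm}
N_{\mathcal M_\rho}(q)\approx q\,\rho^{-1/q}.
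\end{equation}

The family of Hardy type operators in Theorem~\ref{main}(i) cannot be reduced.

\begin{proposition}
For every admissible weight $\omega$ there is a doubling operator $T$ of class $\I$, bounded on $L^\infty$, with $\omega_T\approx\omega$.
\end{proposition}

\begin{proof}
Let $c_0=\omega(1)$ and $c_j=\omega(2^j)-\omega(2^{j-1})$ for $j\ge1$, and put $T=\sum_{j\ge0}c_j\mathcal M_{\rho_j}$, where $\rho_j=\exp(2^j)$. By \eqref{Mrho}, $T$ is bounded on $L^\infty$. There is $\beta>0$ such that $c_j\lesssim(2^j/q)^\beta\omega(q)$ whenever $2^j>q\geq2$. Hence, by \eqref{Mnorm},
$$
N_T(q)\lesssim q\sum_jc_j\,e^{-2^j/q}\lesssim q\,\omega(q).
$$
For $x\ge e^q$ we have $T\chi_{(0,1)}(x)\ge x^{-1}\sum_{2^j\le q}c_j\gtrsim\omega(q)/x$. Taking the norm in $L^{q'}$, we get $N_T(q)\gtrsim q\,\omega(q)$.
\end{proof}

Without the doubling condition, the $L^p$ norms no longer determine the optimal spaces, even if they grow polynomially.

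\begin{example}
For $j\ge1$ let $L_j=2^{2^j}$, so that $L_{j+1}=L_j^2$, and let $\rho_j=\exp(L_j)$. Define
$$
T_1=\sum_jL_j\,\mathcal M_{\rho_j},\qquad T_2=T_1+\sum_jL_j^{3/2}\,\mathcal M_{\sqrt{\rho_j\rho_{j+1}}} .
$$
Both operators are of class $\I$ and bounded on $L^\infty$. We claim that $N_{T_1}(q)\approx N_{T_2}(q)\lesssim q^2$, and that there is an r.i.\ space $X$ which is mapped into $Y=L^1+L^\infty$ by $T_1$ but not by $T_2$.

Put $\alpha_j=L_je^{-L_j/q}$. By \eqref{Mnorm},
$$
q\sup_j\alpha_j\lesssim N_{T_1}(q)\le N_{T_2}(q)\lesssim q\sum_j\big(\alpha_j+\sqrt{\alpha_j\alpha_{j+1}}\,\big)\lesssim q\sum_j\alpha_j .
$$
Let $m$ be the first index with $L_m>q$. The terms with $j<m$, if any, add up to at most $2L_{m-1}\le2e\,\alpha_{m-1}$. For $j>m$ we have $\alpha_j\le L_j\exp(-L_j^{1/2})$, so these terms add up to $O(1)=O(\alpha_1)$. Thus $\sum_j\alpha_j\approx\sup_j\alpha_j\le q$, which proves the first claim.

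The function $\varphi(s)=\sup_{|E|\le s}\|T_1\chi_E\|_Y$ is increasing and subadditive, so its least concave majorant $\tilde\varphi$ is at most $2\varphi$. Let $X$ be the Lorentz space with norm $\int_0^\infty f^*\,d\tilde\varphi$. Decomposing $f$ as in Lemma~\ref{calderon}, we see that $T_1:X\to Y$ is bounded. Let $u=\frac78L_{j+1}$ and $s=e^{-u}$, and recall that $\|g\|_Y=\int_0^1g^*$. Since $\|\mathcal M_1\chi_E\|_Y\lesssim su$ for $|E|\le s$, \eqref{Mrho} gives
$$
\varphi(s)\lesssim su\sum_{i\le j}L_i+\sum_{i>j}L_ie^{-L_i}\lesssim sL_jL_{j+1}.
$$
On the other hand, again by \eqref{Mrho},
$$
\|T_2\chi_{(0,s)}\|_Y\ge sL_j^{3/2}\Big(u-\frac{L_j+L_{j+1}}2\Big)\ge\frac14\,sL_j^{3/2}L_{j+1}.
$$
Hence $\|T_2\|_{X\to Y}\gtrsim L_j^{1/2}$ for every $j$, which proves the second claim.
\end{example}

\end{document}
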